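\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Tw}{Theorem}[section]
\newtheorem{Wn}[Tw]{Corollary}
\newtheorem{lem}[Tw]{Lemma}
\theoremstyle{definition}
\newtheorem{Uw}[Tw]{Remark}
\newtheorem{obs}[Tw]{Observation}
\newtheorem{ex}[Tw]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

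\title{Arbitrary faces and factorization theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F25, 13B22, 12E05, 14B05}
\keywords{irreducibility, Newton polyhedron, Hensel's lemma, conductor}

\begin{document}

\begin{abstract}
Let $f$ be an element of a regular local ring. Gwo\'zdziewicz, Hejmej and Schober lifted certain coprime factorizations of the restriction of $f$ to a loose edge of its Newton polyhedron. We give a necessary and sufficient condition for lifting any factorization from any compact face, in terms of the conductor of the hypersurface $f=0$. For a polynomial of degree $d$ over any field, whose weights fill an interval of length $w$, we show that a factorization lifts as soon as it lifts for $15d^2w$ steps. This bound does not depend on the number of variables and is optimal up to the constant. For convergent complex series we obtain the optimal bound in terms of the \L ojasiewicz exponent.
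\end{abstract}

\maketitle

\section{Introduction}

\textbf{Notation.}
Throughout, $(R,\fm,\bK)$ is a regular local ring of dimension $n\geq2$ with a regular system of parameters $x=(x_1,\dots,x_n)$ and completion $\widehat R$. We write $\bK[X]$ for $\bK[X_1,\dots,X_n]$, and $\ord_P G$ for the multiplicity of an irreducible polynomial $P$ as a factor of $G$.

\medskip
A nonzero $f\in R$ is a finite sum $\sum a_\alpha x^\alpha$ with unit coefficients. The convex hull $\Delta(f)$ of the sets $\alpha+\bR^n_{\geq0}$ is its \emph{Newton polyhedron}. Every compact face $A$ of $\Delta(f)$ is the set where $\langle\xi,\cdot\rangle$ is minimal, for some $\xi\in\bZ^n_{>0}$. We fix $A$ and $\xi$. The formula
$$v(f):=\min\{\langle\xi,\alpha\rangle:\alpha\in\Delta(f)\}$$
defines a valuation on $R$ and on $\widehat R$ with graded ring $\bK[X]$. The initial form $\ini(f)$ for this valuation is the \emph{symbolic restriction} $f|_A=\sum_{\alpha\in A}\overline a_\alpha X^\alpha$. For an ideal $I$, let $\ini(I)$ be the ideal generated by the initial forms of its elements.

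We say that a factorization $f|_A=GH$ in $\bK[X]$ \emph{lifts} if $f=gh$ for some $g,h\in\widehat R$ with $\ini(g)=G$ and $\ini(h)=H$. In that case $G$ and $H$ are the restrictions of $g$ and $h$ to faces with Minkowski sum $A$.

A compact edge is \emph{loose} if it lies in no larger compact face. By \cite[Theorem~1.1]{GHS}, a factorization lifts if $A$ is a loose edge, $G$ and $H$ are coprime, and no variable divides $G$. We remove all three assumptions and determine exactly when lifting is possible. For $f$ squarefree in $\widehat R$, let $\fc\subset\widehat R$ be its \emph{adjoint ideal}, that is, the preimage of the conductor of $\widehat R/(f)$ in its normalization.

Our first theorem holds in every characteristic, including the mixed one.

\begin{Tw}\label{t1}
Let $f\in\fm$ be squarefree in $\widehat R$, let $A$ be any compact face of $\Delta(f)$, and let $f|_A=GH$.
\begin{enumerate}
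\item If $G$ and $H$ are coprime, then the factorization lifts if and only if
$$\ini(\fc)\subset(G,H).$$
\item For arbitrary $G$ and $H$, it lifts if and only if there are an integer $\rho\geq0$ and $g_0,h_0\in\widehat R$ with initial forms $G$, $H$ such that
\begin{enumerate}
\item $v(f-g_0h_0)>v(f)+2\rho$;
\item every nonzero $\varphi\in\fc$ can be written as $\varphi=\alpha g_0+\beta h_0+\gamma$ in $\widehat R$, with $v(\alpha g_0),\,v(\beta h_0)\geq v(\varphi)-\rho$ and $v(\gamma)>v(\varphi)+\rho$.
\end{enumerate}
One can always take for $\rho$ a number $\rho(f,\xi)$ that does not depend on $G$, $H$.
\end{enumerate}
\end{Tw}

\begin{Uw}
An arbitrary $f$ is a product of squarefree elements $f^{(j)}\in\widehat R$. Since $\widehat R$ is factorial, the factorizations of $\ini(f)$ that lift are exactly the products of factorizations of the $\ini(f^{(j)})$ that lift. So the theorem covers all $f$.
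\end{Uw}

When the two factors meet transversally at general points of their intersection, the criterion is geometric. The \emph{weighted tangent cone} of a closed subset $V(I)$ of $\operatorname{Spec}\widehat R$ is $V(\ini(I))$.

\begin{Wn}\label{w1}
In Theorem~\ref{t1}, assume that $(G,H)$ is a radical ideal of height two. Then the factorization lifts if and only if $V(G,H)$ lies in the weighted tangent cone of the singular locus of $\widehat R/(f)$.
\end{Wn}

On a loose edge the criterion can be verified by comparing degrees. This recovers the main theorem of \cite{GHS}.

\begin{Wn}\label{w2}
Let $E$ be a loose edge of $\Delta(f)$, where $0\neq f\in R$. Every factorization $f|_E=GH$ into coprime polynomials, with $G$ divisible by no variable, lifts.
\end{Wn}

The next two theorems decide lifting without the conductor. They assume neither that $f$ is squarefree nor that $G$ and $H$ are coprime. We say that $f|_A=GH$ \emph{lifts to order $N$} if there are $g_0$, $h_0$ with initial forms $G$, $H$ and $v(f-g_0h_0)>N$.

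\begin{Tw}\label{t2}
Let $\bK$ be any field and let $f\in\bK[x_1,\dots,x_n]$ have degree $d$. Let $w$ be the difference between the largest and the smallest weight $\langle\xi,\alpha\rangle$ of a monomial of $f$. Then a factorization $f|_A=GH$ lifts to $\bK[\![x]\!]$ if and only if it lifts to order $v(f)+15d^2w$.
\end{Tw}

\begin{Wn}\label{w3}
If a polynomial $f$ of degree $d$ is irreducible in $\bK[\![x]\!]$, then so is every power series congruent to $f$ modulo $\fm^{15d^3}$.
\end{Wn}

\begin{Tw}\label{t3}
Let $0\neq f\in\bC\{x\}$ vanish at the origin and satisfy $|\nabla f|\geq c|f|^\theta$ near it, where $c>0$ and $0\leq\theta<1$. Then a factorization $f|_A=GH$ lifts if and only if it lifts to order $\max_i\xi_i/(1-\theta)$. The factors can be chosen convergent.
\end{Tw}

By \cite{Lo}, such $c$ and $\theta$ always exist. Example~\ref{ex:sharp} shows that, already for $n=3$, the order in Theorem~\ref{t3} cannot be lowered, $15d^2w$ cannot be replaced by $(d-1)^2w$, and $15d^3$ cannot be replaced by $d^3/8$. We do not determine the best constant in place of $15$. We also prove no explicit bound on the order for general formal series or in mixed characteristic.

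\section{Proofs for an arbitrary regular local ring}\label{sec:general}

We may assume that $R=\widehat R$. We work in the graded ring
$$\cR:=\bigoplus_{j\in\bZ}\{a\in R:v(a)\geq j\}\,t^{-j}=R[t,X_1,\dots,X_n],\qquad X_i=x_it^{-\xi_i}.$$
We have $\cR/(t)=\bK[X]$ and $\cR[1/t]=R[t^{\pm1}]$, so $\cR$ is an excellent regular domain. For $0\neq a\in R$ put $a^*:=t^{-v(a)}a$. Then $(ab)^*=a^*b^*$ and $a^*\equiv\ini(a)$ modulo $t$.

Let $f\in\fm$ be squarefree, with irreducible factors $f_i$. Let $\overline B$ be the normalization of $B:=R/(f)$. The element $t$ is a nonzerodivisor of the Gorenstein ring $\cB:=\cR/(f^*)$, and $\cB[1/t]=B[t^{\pm1}]$. Hence $\cB$ is reduced, with components $\cB_i:=\cR/(f_i^*)$. Its normalization $\cN$ is the product of the normalizations $\cN_i$ of the $\cB_i$. By the dimension formula, contraction from $\cN$ to $\cB$ preserves the heights of primes.

The minimal primes of $t\cB$ are the ideals $(t,P)$, where $P$ is an irreducible factor of $\ini(f)$. We call the minimal primes of $t\cN$ \emph{special}, and we normalize their valuations $\nu$ by $\nu(t)=1$.

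\begin{obs}\label{obs}
Let $\cB_i\to V$ be a homomorphism to a valuation ring. Suppose that the image of $t$ is nonzero and the preimage of the maximal ideal is $(t,P)$. The kernel is a prime strictly contained in a prime of height one, so it is zero. Thus the map extends to $\cN_i$, and $V$ induces the valuation of a special prime of $\cN_i$.
\end{obs}

We use Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2} in the following form. If $t$ is a nonzero nonunit of a complete Noetherian local domain, then any two minimal primes of $(t)$ are joined by a chain of minimal primes of $(t)$ in which consecutive terms lie in a common prime of height at most two.

\begin{lem}\label{Lem:chain}
Any two special primes of $\cN_i$ are joined by a chain of special primes in which consecutive terms lie in a common prime of height two.
\end{lem}

\begin{proof}
The ring $\cN_i$ is graded. Its part of degree zero is the normalization of the complete local domain $R/(f_i)$, hence is local. Let $\mathfrak M=(t,X_1,\dots,X_n)\subset\cR$. The graded $\bK$-algebra $\cN_i/\mathfrak M\cN_i$ has finite dimension, so its homogeneous elements of nonzero degree are nilpotent. Therefore only one prime $\mathfrak N$ of $\cN_i$ lies over $\mathfrak M$. By going up, it contains all special primes.

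The local ring $(\cN_i)_{\mathfrak N}$ is normal and excellent, so its completion is a domain. Apply the connectedness theorem there and contract. By faithful flatness, the minimal primes of $(t)$ contract onto the special primes, and heights do not increase.
\end{proof}

Let $\cC:=\fc R[t^{\pm1}]\cap\cR$. This ideal is generated by the elements $\varphi^*$ with $0\ne\varphi\in\fc$, and $t$ is a nonzerodivisor modulo $\cC$. Since $\fc$ has height at least two, $\cC$ is contained in none of the primes $(t,P)$.

Put $\cG:=g_0^*$ and $\cH:=h_0^*$. Comparing homogeneous parts, we see that conditions (a) and (b) of Theorem~\ref{t1} are equivalent to
\begin{equation}\label{eq:cond}
f^*\equiv\cG\cH\pmod{t^{2\rho+1}},\qquad t^\rho\cC\subset(\cG,\cH,t^{2\rho+1}).
\end{equation}
Assume \eqref{eq:cond}. Localizing at a prime $\fp=(t,P)$ with $P\mid GH$ gives
\begin{equation}\label{eq:bezout}
t^\rho=u\cG+u'\cH\quad\text{for some }u,u'\in\cR_\fp.
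\end{equation}
So the valuation $\nu$ of a special prime satisfies $\min(\nu(\cG),\nu(\cH))\leq\rho$ and $\nu(\cG)+\nu(\cH)\geq2\rho+1$. Exactly one of $\nu(\cG)$, $\nu(\cH)$ therefore exceeds $\rho$. Accordingly, we say that the special prime has \emph{type} $\cG$ or \emph{type} $\cH$.

\begin{lem}\label{Lem:type}
If \eqref{eq:cond} holds, then all special primes of $\cN_i$ have the same type.
\end{lem}

\begin{proof}
By Lemma~\ref{Lem:chain} it suffices to treat the special primes contained in one prime $\fQ$ of height two. Let $S$ be the localization of $\cB$ at the contraction of $\fQ$, and let $I=\cC S$. The ring $S$ is Gorenstein of dimension two. As $t$ is a nonzerodivisor on $S/I$, the module $I$ has depth two. Hence $\operatorname{Ext}^1_S(I,S)=0$, and every homomorphism $I\to S/(t^{\rho+1})$ lifts to $S$.

For $c\in I$ write $t^\rho c\equiv\alpha\cG+\beta\cH$ modulo $t^{2\rho+1}$, with $\alpha,\beta\in S$, and put
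$$\Psi(c):=\alpha\cG\in S/(t^{\rho+1}).$$
Let $\fp$ be a minimal prime of $tS$. By \eqref{eq:bezout}, in $S_\fp$ we have
$$t^\rho(u\cG c-\alpha\cG)\equiv(u\beta-u'\alpha)\cG\cH\equiv0\pmod{t^{2\rho+1}}.$$
Thus $\Psi(c)=u\cG c$ in $S_\fp/(t^{\rho+1})$. Since $S/(t^{\rho+1})$ has no embedded primes, this shows that $\Psi$ is well defined and $S$-linear.

A lift of $\Psi$ is multiplication by an element $b$ of the total ring of fractions of $S$, with $bI\subset S$. As $IS_\fp=S_\fp$, we get $b\in u\cG+t^{\rho+1}S_\fp$. Put $\varepsilon=b/t^\rho$. Then
$$\varepsilon\in u\cG/t^\rho+tS_\fp,\qquad 1-\varepsilon\in u'\cH/t^\rho+tS_\fp.$$
For a special prime contained in $\fQ$ we obtain $\nu(\varepsilon)>0$ if its type is $\cG$, and $\nu(1-\varepsilon)>0$ if its type is $\cH$.

The $B$-module $\overline B$ is reflexive, because it is torsion free, it satisfies Serre's condition $S_2$, and $B$ is Gorenstein. So $B:\fc=B:(B:\overline B)=\overline B$. Since $S[1/t]$ is a localization of $B[t^{\pm1}]$, it follows that $\varepsilon$ is integral over $S[1/t]$. Thus $\varepsilon$ has no pole on the normal domain $\cN_\fQ$, and belongs to it. The elements $\varepsilon$ and $1-\varepsilon$ cannot both lie in the maximal ideal, so only one type occurs.
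\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We may assume that $G$ and $H$ are not constant.

Suppose that \eqref{eq:cond} holds. Let $g$ be the product of those $f_i$ whose special primes have type $\cG$, and let $h=f/g$. Fix an irreducible factor $P$ of $GH$, and let $D$ be the completion of $\cR_{(t,P)}$. It is a regular local ring of dimension two. By \eqref{eq:cond} and \eqref{eq:bezout},
$$f^*=\cG\cH+ta(u\cG+u'\cH)^2\quad\text{for some }a\in D.$$
By Hensel's lemma, the binary form $UV+ta(uU+u'V)^2$ is a product of two linear forms congruent to $U$ and $V$ modulo $t$. Hence
$$g^*h^*=\cG'\cH',\qquad \cG'-\cG,\ \cH'-\cH\in t(\cG,\cH)D.$$

Suppose that a prime element $\pi\in D$ divides both $\cG'$ and $f_i^*$. By Observation~\ref{obs}, the normalization of $D/(\pi)$ gives a special prime of $\cN_i$. It satisfies $\nu(\cG)\geq1+\min(\nu(\cG),\nu(\cH))$, so $\nu(\cG)>\nu(\cH)$ and its type is $\cG$. Thus $\cG'$ is coprime to $h^*$. Likewise $\cH'$ is coprime to $g^*$, so $\cG'$ and $g^*$ are associates in $D$. Reduction modulo $t$ gives $\ord_PG=\ord_P\ini(g)$. This holds for every $P$, so after multiplying $g$ and $h$ by units we have $\ini(g)=G$ and $\ini(h)=H$.

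For the converse, let $\rho=\rho(f,\xi)\geq0$ be the least integer such that $t^\rho\cN_\fp\subset\cB_\fp$ for all minimal primes $\fp$ of $t\cB$. It exists because $\cN_\fp/\cB_\fp$ has finite length. Let $f=gh$ be a lift. Then $B\subset R/(g)\times R/(h)\subset\overline B$, and the first inclusion has cokernel $R/(g,h)$. Hence $\fc\subset(g,h)$. The same argument for $\cB_\fp$ gives $t^\rho\in(g^*,h^*)\cR_\fp$.

The ideal $(g^*,h^*)$ is a complete intersection, so its associated primes have height two. Those containing $t$ are the primes $(t,P)$ with $P$ dividing both $G$ and $H$. Localizing at each associated prime, we conclude that $t^\rho\cC\subset(g^*,h^*)$. This gives \eqref{eq:cond} with $g_0=g$ and $h_0=h$, and proves (2).

If $G$ and $H$ are coprime, then no associated prime contains $t$, and the last inclusion holds with $\rho=0$. For $\rho=0$, condition \eqref{eq:cond} says exactly that $\ini(\fc)\subset(G,H)$. This proves (1).
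\end{proof}

\begin{proof}[Proof of Corollary~\ref{w1}]
Here the criterion reads $V(G,H)\subset V(\ini(\fc))$. The singular locus is the union of the non-normal locus $V(\fc)$ and a closed set of codimension at least three in $\operatorname{Spec}R$. Passing to the weighted tangent cone commutes with finite unions and preserves dimension. It remains to note that all components of $V(G,H)$ have codimension two.
\end{proof}

For Corollary~\ref{w2} we need a classical property of adjoint curves.

\begin{lem}\label{Lem:adjoint}
Let $(S,\mathfrak n)$ be an excellent regular local ring of dimension two with parameters $y,z$. Let $\eta$ be the monomial valuation with positive integer values $\eta(y)=p$, $\eta(z)=q$. If $f\in S$ is squarefree and $\varphi$ lies in its adjoint ideal, then $\eta(\varphi)>\eta(f)-p-q$.
\end{lem}

\begin{proof}
We use induction on $p+q$. We may assume that $p\leq q$ and that the order $e$ of $f$ is positive. The conductor of $S/(f)$ in the blow-up of its maximal ideal is $\mathfrak n^{e-1}/(f)$, see \cite[Chapter~13]{Ma}. So $\varphi$ multiplies the normalization into $\mathfrak n^{e-1}/(f)$. In particular $\varphi\in\mathfrak n^{e-1}$, which settles the case $p=q$. It also follows that $\varphi/y^{e-1}$ lies in the adjoint ideal of $f/y^e$ in $S[z/y]_{(y,z/y)}$. If $p<q$, the inductive hypothesis for the weights $p$, $q-p$ gives $\eta(\varphi)-(e-1)p>\eta(f)-ep-q$.
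\end{proof}

\begin{proof}[Proof of Corollary~\ref{w2}]
It is enough to show that the initial form of each irreducible factor $f_1$ of $f$ is coprime to $G$ or to $H$. Suppose instead that $\ini(f_1)=G_1H_1$ with nonconstant $G_1\mid G$ and $H_1\mid H$.

Let $c$ be a primitive lattice vector parallel to $E$. For $\eta\in\bZ^n_{\geq0}$ orthogonal to $c$, let $v_\eta$ be the monomial valuation with weights $\eta$. All factors of $f|_E$ are $\eta$-homogeneous. Since $E$ is loose, $\langle\eta,\cdot\rangle$ attains its minimum over $\Delta(f)$ on $E$ \cite[Lemma~2.1]{GHS}. Thus the inequality $v_\eta(a)\leq\deg_\eta\ini(a)$, valid for all factors $a$ of $f$, is an equality for $a=f$. By additivity, $v_\eta(f_1)=\deg_\eta(G_1H_1)$. In particular, a variable $X_j$ with $c_j=0$ cannot divide $H_1$, since $x_j$ does not divide $f_1$.

Write $X^c=U/V$ with coprime monomials $U$, $V$. Then $G_1$ is a form in $U,V$ with nonzero extreme coefficients. The polynomial $H_1$ is a form coprime to $G_1$ times a monomial in the variables of $UV$. So every prime containing $G_1$ and $H_1$ contains $U$ and $V$. The associated primes of $(G_1,H_1)$ are therefore of the form $(X_j,X_l)$ with $c_j>0>c_l$.

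For such a prime take $\eta\neq0$ as above, supported on $\{j,l\}$. Let $\varphi$ be a nonzero element of the adjoint ideal of $f_1$. By Lemma~\ref{Lem:adjoint} for $R_{(x_j,x_l)}$, all monomials of $\ini(\varphi)$ have $\eta$-degree greater than $\deg_\eta(G_1H_1)-\eta_j-\eta_l$. This number is the top degree of the graded complete intersection $\bL[X_j,X_l]/(G_1,H_1)$, where $\bL$ is the field of rational functions in the other variables. Hence $\ini(\varphi)$ lies in every primary component of $(G_1,H_1)$. By Theorem~\ref{t1}, $f_1$ is reducible, which is a contradiction.
\end{proof}

\section{Proofs if $f$ is a polynomial}

We again compare special primes contained in a prime of height two. This is a question about an algebraic surface, and the role of the conductor is taken by the following estimate.

\begin{lem}\label{Lem:surface}
Let $\bL$ be a field. Let $\Phi\in\bL[X_1,X_2,t]$ be irreducible, of degree $d_0\geq1$ in $(X_1,X_2)$ and of degree $w_0$ in $t$. Let $\psi\notin(\Phi)$ be a polynomial whose corresponding degrees are at most $d\geq1$ and $w$, and let
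$$b\geq(2d+d_0-1)(dw_0+d_0w)+dd_0w_0+\tfrac12dd_0$$
be an integer. Let $N$ be the normalization of $\bL[X_1,X_2,t]/(\Phi)$, and let $\fP$, $\fP'$ be minimal primes of $tN$ contained in a maximal ideal $\fQ$.

Then there are discrete valuation rings $N_\fP=V_0,\dots,V_l=N_{\fP'}$ and regular local rings $O_1,\dots,O_l$ between $N$ and its field of fractions, such that $V_{j-1}$ and $V_j$ are localizations of $O_j$ at primes containing $t$, and $\psi$ divides $t^b$ in all these rings.
\end{lem}

\begin{proof}
Let $W$ be the normalization of the closure of $\{\Phi=0\}$ in $\bP^2\times\bP^1$, and let $S\to W$ be its minimal resolution \cite{Li78}, \cite[\S27]{Li69}. Then $S$ is a regular projective surface, and $K_S\cdot E\geq0$ for every exceptional curve $E$. Intersection numbers are taken over $\bL$. Let $L$ and $T$ be the pullbacks to $S$ of the hyperplane classes of the two factors. They are nef, and
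$$L^2=w_0,\qquad L\cdot T=d_0,\qquad T^2=0.$$
The polynomial $\psi$ defines an effective divisor $\Theta$ of class $dL+wT$. By adjunction, the canonical class of $W$ is $(d_0-3)L+(w_0-2)T$ minus an effective divisor. Hence
\begin{equation}\label{eq:K}
K_S\cdot\Theta\leq\bigl((d_0-3)L+(w_0-2)T\bigr)\cdot\Theta .
\end{equation}

\emph{Step 1.}
Let $C_j$ be the non-exceptional components of $\Theta$ and $\mu_j$ their multiplicities. Let $Z_j$ be the exceptional $\mathbb Q$-divisor such that $C_j+Z_j$ is orthogonal to all exceptional curves. The intersection form on these curves is negative definite. Therefore $Z_j\geq0$ and $\Theta=\sum\mu_j(C_j+Z_j)$.

Put $a=(C_j\cdot T)/d_0$, so that $0\leq a\leq d$. The class $C_j+Z_j-aL$ is orthogonal to $T$. By the Hodge index theorem its square is not positive, whence $(C_j+Z_j)^2\leq2d\,L\cdot C_j$. The positive integer $(L+T)\cdot C_j$ is a multiple of the degree of the field $H^0(\mathcal O_{C_j})$ over $\bL$. So
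$$-C_j^2=K_S\cdot C_j+2\chi(\mathcal O_{C_j})\leq(K_S+2L+2T)\cdot C_j.$$
With $\Lambda:=K_S+(2d+2)L+2T$ we obtain
$$z_j:=Z_j\cdot C_j=(C_j+Z_j)^2-C_j^2\leq\Lambda\cdot C_j.$$
Since $\Lambda$ is nonnegative on exceptional curves, \eqref{eq:K} gives
$$\sum\mu_jz_j\leq\Lambda\cdot\Theta\leq b_0:=(2d+d_0-1)(dw_0+d_0w)+dd_0w_0.$$

\emph{Step 2.}
Let $\cE$ be the reduced union of those components of the fibre $t=0$ which meet the preimage of $\fQ$. We claim that
\begin{equation}\label{eq:ratio}
\ord_E\psi\leq b_0\ord_Et\quad\text{for every component $E$ of $\cE$}.
\end{equation}
If $E$ is not exceptional, then $L\cdot E\geq1$, and $\ord_E\psi\leq L\cdot\Theta\leq b_0$.

For the exceptional components, let $M$ and $Z_j'$ be the parts of $\operatorname{div}(t)$ and of $Z_j$ lying over $\fQ$. Every curve $E$ over $\fQ$ occurs in $M$ and satisfies $M\cdot E\leq0$. If $E$ meets $C_j$, then its coefficient in $Z'_j$ is at most $z_j$. So the positive part $D_+$ of $D:=Z'_j-z_jM$ consists of curves $E$ disjoint from $C_j$. For these, $D\cdot E=-z_jM\cdot E\geq0$. Thus $D_+^2\geq D\cdot D_+\geq0$, and $D_+=0$. We get $\sum\mu_jZ'_j\leq b_0M$, which proves \eqref{eq:ratio}.

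\emph{Step 3.}
Let $C$ be the part of $\Theta$ whose components are not in the fibre $t=0$. Then $0\leq C\cdot\cE\leq\Theta\cdot T=dd_0$. Suppose that a point over $\fQ$ lies on two components of $\cE$ and has multiplicity $m>0$ on $C$. Blow it up, and replace $C$ by its strict transform and $\cE$ by its reduced total transform. The number $C\cdot\cE$ drops by at least $m$. As $t$ has order at least two along the new curve, the maximum of $\ord_E\psi/\ord_Et$ on $\cE$ grows by at most $m/2$.

After finitely many steps no such point remains, and this maximum is at most $b_0+dd_0/2\leq b$. So $\psi$ divides $t^b$ in the local ring of every point over $\fQ$ where two components of $\cE$ meet. The preimage of $\fQ$ is connected, by Zariski's main theorem. Hence the curves given by $\fP$ and $\fP'$ are joined by a chain of components of $\cE$ meeting at such points. Their local rings are the required $V_j$ and $O_j$.
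\end{proof}

For the rest of this section let $f$ be as in Theorem~\ref{t2}, and let $g_0$, $h_0$ be a lift to order $v(f)+15d^2w$. The cases $f(0)\neq0$ and $w=0$ are trivial, so we exclude them. After truncation, $g_0$ and $h_0$ are polynomials. We may then replace $\bK$ by the subfield generated by the coefficients of $f$, $g_0$, $h_0$. Take $R=\bK[\![x]\!]$. The substitution $x_i=t^{\xi_i}X_i$ maps $\cR$ into $\bK[X][\![t]\!]$. The elements $F:=f^*$, $\cG:=g_0^*$, $\cH:=h_0^*$ lie in $\bK[X,t]$, and
$$\deg_XF=d,\qquad\deg_tF=w,\qquad F\equiv\cG\cH\pmod{t^{15d^2w}}.$$

We introduce a Taylor expansion in a generic direction. To cover imperfect fields, it also moves the coefficients. Choose a separating transcendence basis $u_1,\dots,u_m$ of $\bK$ over its prime field. Let $\bK'=\bK(\lambda_1,\dots,\lambda_{n+m})$, where the $\lambda_i$ are new indeterminates. By Hensel's lemma there is a unique ring homomorphism
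$$\bK'[X,t]\to\bK'[X,t][\![s]\!],\qquad U\mapsto\sum_{j\geq0}(D_jU)s^j,\qquad D_0=\mathrm{id},$$
that fixes $t$ and all $\lambda_i$, and sends $X_i$ to $X_i+\lambda_is$ and $u_i$ to $u_i+\lambda_{n+i}s$. Uniqueness of such extensions gives $D_iD_j=\binom{i+j}{i}D_{i+j}$. The operators $D_j$ do not raise degrees in $X$ or $t$. We extend them coefficientwise to $\bK'[X][\![t]\!]$.

The irreducible factors of $F$ in $\bK[X,t]$ are the polynomials $\Phi=q^*$, where $q$ is an irreducible factor of $f$ in $\bK[x]$. They satisfy $D_1\Phi\notin(\Phi)$. Indeed, otherwise $\Phi$ divides its derivatives with respect to all $X_i$ and $u_i$. If we scale $\Phi$ so that one coefficient is $1$, then these derivatives vanish. So $q$ is constant, or a $p$-th power in characteristic $p$, which is absurd. In the same way $D_1P\notin(P)$ for every irreducible $P\in\bK[X]$.

\begin{lem}\label{Lem:index}
Let $\Phi$ be an irreducible factor of $F$ of multiplicity $e$, and put $r=\lfloor15d^2w/(2e)\rfloor$. Let $\fP$ be a minimal prime of $(t)$ in the normalization of $\bK'[X,t]/(\Phi)$, and let $\nu$ be its valuation, with $\nu(t)=1$. For $U\in\{F,\cG,\cH\}$, the minimum of $\nu(D_jU)+jr$ is attained at a single index $j=\tau_\fP(U)$, and
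$$\tau_\fP(\cG)+\tau_\fP(\cH)=\tau_\fP(F)=e.$$
If two such primes $\fP$, $\fP'$ lie in a common prime of height two, then $\tau_\fP(\cG)=\tau_{\fP'}(\cG)$.
\end{lem}

\begin{proof}
Modulo $\Phi$ we have $D_jF\equiv0$ for $j<e$, and
$$\psi:=D_eF\equiv(D_1\Phi)^eF/\Phi^e\not\equiv0.$$
Let $\fQ$ be a prime of height two containing $\fP$ and $\fP'$. For the first assertion we take $\fP'=\fP$, and $\fQ$ exists since $n\geq2$. We may assume that $X_3,\dots,X_n$ are algebraically independent over $\bK'$ modulo $\fQ$.

We apply Lemma~\ref{Lem:surface} over $\bL=\bK'(X_3,\dots,X_n)$. The nonzero polynomial $\Phi(X,0)$ belongs to $\fQ$, so $d_0\geq1$. Moreover $d_0\leq d/e$, $w_0\leq w/e$ and $e\leq d$. Hence the lower bound for $b$ in that lemma is at most
$$\frac{2(3d-1)dw+d^2w+d^2/2}{e}\leq\frac{15d^2w}{2e}-2\leq r-1.$$
So $\psi$ divides $t^{r-1}$ in each of the rings $V_j$, $O_j$. Let $O$ be one of them. Since $(e+1)r\leq15d^2w$, there is $Q\in O[s]$ with
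$$\Bigl(\sum_{j\leq e}t^{jr}(D_j\cG)s^j\Bigr)\Bigl(\sum_{j\leq e}t^{jr}(D_j\cH)s^j\Bigr)=t^{er}\psi\,(s^e+tQ).$$
The ring $O$ is factorial. By Gauss's lemma the two sums equal $\gamma\cG_1$ and $\gamma'\cH_1$, where $\gamma\gamma'=t^{er}\psi$ in $O$ and $\cG_1\cH_1=s^e+tQ$ in $O[s]$.

Modulo any prime of $O$ containing $t$, the polynomials $\cG_1$ and $\cH_1$ are nonzero monomials in $s$, of degrees $\tau$ and $e-\tau$. The number $\tau$ does not depend on the prime, because it can be read modulo the maximal ideal. Finally $\nu(\gamma)+\nu(\gamma')=er+\nu(\psi)<(e+1)r$, so the indices $j>e$ do not affect any of the three minima. This proves the first assertion. Moving along the chain $V_0,\dots,V_l$ proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Only sufficiency needs a proof. Let $f_i$ be the distinct irreducible factors of $f$ in $R$, and keep the notation $\cB_i$, $\cN_i$ of Section~\ref{sec:general}.

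Fix an irreducible factor $P$ of $GH$. Let $\kappa$ be the field of fractions of $\bK'[X]/(P)$, and let $\mathfrak n$ be the maximal ideal of the valuation ring of an algebraic closure of $\kappa(\!(t)\!)$. For $U\in\bK'[X][\![t]\!]$ put
$$U_P(s):=\sum_j(D_jU\bmod P)\,s^j\in\kappa[\![s,t]\!].$$
Since $D_1P\notin(P)$, the Weierstrass preparation theorem shows that $U_P$ has exactly $\ord_PU(X,0)$ roots in $\mathfrak n$, counted with multiplicity, if $U(X,0)\neq0$. For $y\in\mathfrak n$ the map $U\mapsto U_P(y)$ is a ring homomorphism. The formula for $D_iD_j$ gives
\begin{equation}\label{eq:taylor}
U_P(y+s)=\sum_j(D_jU)_P(y)\,s^j.
\end{equation}

Let $y$ be a root of $(f_i^*)_P$. Let $\Phi=q^*$, where $q$ is an irreducible polynomial factor of $f$ divisible by $f_i$, and let $e$, $r$ be as in Lemma~\ref{Lem:index}. By Observation~\ref{obs}, evaluation at $y$ defines a special prime of $\cN_i$. By the same argument it is injective on $\bK'[X,t]/(\Phi)$ and defines a prime $\fP$ as in Lemma~\ref{Lem:index}. In particular $(D_1\Phi)_P(y)\neq0$ and $(F/\Phi^e)_P(y)\neq0$. So $y$ is a simple root of $(f_i^*)_P$, and is not a root of $(f_j^*)_P$ for $j\neq i$.

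We claim that $\tau_i:=\tau_\fP(\cG)$ depends only on $i$, and not on $P$ or $y$. By the injectivity just noted, the normalization of $\bK[X,t]/(\Phi)$ embeds in $\cN_i$. In both rings, a prime containing $t$ has the same height as its contraction to $\bK[X]$. So a chain from Lemma~\ref{Lem:chain} contracts to a chain of the same kind. It remains one after the purely transcendental extension to $\bK'$, and the claim follows from Lemma~\ref{Lem:index}.

Consider the disc $\{s:\nu(s-y)\geq r\}$. By Lemma~\ref{Lem:index} and the Newton polygon of \eqref{eq:taylor}, it contains $e$ roots of $F_P$, $\tau_i$ roots of $\cG_P$ and $e-\tau_i$ roots of $\cH_P$. As $y$ is a root of $F_P$ of multiplicity $e$, the disc contains no other root of $F_P$. Hence the discs attached to different roots are disjoint. Both $F_P$ and $\cG_P\cH_P$ have $\ord_P(GH)$ roots in $\mathfrak n$, so the discs contain all roots of $\cG_P$. Counting them gives
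$$\ord_PG=\sum_i\tau_i\ord_P\ini(f_i).$$
Since $\tau_i$ does not exceed the multiplicity of $f_i$ in $f$, the series $g=\prod f_i^{\tau_i}$ divides $f$. Its initial form is $G$ up to a constant factor, so the factorization lifts.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{w3}]
Take $\xi=(1,\dots,1)$. Then $v(f)\geq1$ and $w=d-v(f)$, so $v(f)+15d^2w<15d^3$. If $f\equiv g_0h_0$ modulo $\fm^{15d^3}$ with $g_0,h_0\in\fm$, then $f$ is reducible by Theorem~\ref{t2}.
\end{proof}

\section{Proof if $f$ is a convergent power series}

Here the exponents $\tau_i$ are winding numbers.

\begin{proof}[Proof of Theorem~\ref{t3}]
Again only sufficiency needs a proof. Put $m=v(f)$ and $\bar\xi=\max_i\xi_i$. There are polynomials $g_0$, $h_0$ with initial forms $G$, $H$ and an integer $N$ such that
$$v(f-g_0h_0)\geq N>\max\bigl(m,\bar\xi/(1-\theta)\bigr).$$
Let $f_i\in\bC\{x\}$ be the irreducible factors of $f$ and $e_i$ their multiplicities. The series $F=f^*$, $f_i^*$, $\cG=g_0^*$, $\cH=h_0^*$ are holomorphic for $|X|<3$ and small $|t|$. We regard them as functions of $X$, depending on a small real $t>0$. On the ball $|X|\leq2$ we have, with positive constants $c_1$, $c_2$,
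$$|F-\cG\cH|<\epsilon:=c_1t^{N-m},\qquad|\nabla u|\geq\kappa:=c_2t^{\bar\xi-m(1-\theta)}.$$
Here $u=|F|^{1-\theta}$, and the second inequality holds where $F\neq0$. By the choice of $N$, both $\epsilon$ and $\epsilon^{1-\theta}/\kappa$ tend to zero with $t$.

For $|X|<1$ with $F(X)\neq0$, let $\Pi(X)$ be the point reached from $X$ by the flow of $\nabla u/|\nabla u|^2$ in time $\max(0,\epsilon^{1-\theta}-u(X))$. The path has length at most $\epsilon^{1-\theta}/\kappa<1$. So $\Pi$ is well defined and continuous, it takes values in $\{|F|\geq\epsilon\}$, and it fixes the points of that set. Consequently $\cG\circ\Pi$ has no zeros.

To a smooth point of the reduced hypersurface $\{F=0,\ |X|<1\}$ assign the winding number of $\cG\circ\Pi$ along a small positive loop around the hypersurface. This function is locally constant. The smooth points that lie on $f_i^*=0$ form a connected set for small $t$. Indeed, in the coordinates $x$ the balls $|X|<1$ are the sublevel sets of a continuous semialgebraic function vanishing only at the origin. By Hardt's triviality theorem \cite[Chapter~9]{vdD}, the inclusions between our sets for small values of $t$ are homotopy equivalences. They are therefore connected, since the germ $f_i=0$ is irreducible. Let $\tau_i$ be the winding number on this set.

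Let $P$ be an irreducible factor of $GH$, and let $a=(a_1,a')$ be a general point of $\{P=0\}$ with $|a|<1$. Write $X=(X_1,X')$ and $\partial_1=\partial/\partial X_1$. We may assume that $\partial_1P(a)\neq0$. Then $F\partial_1F$ is regular in $X_1$ at $(a,0)$. Its reduced Weierstrass polynomial has discriminant $t^j\delta(X',t)$ with $\delta(X',0)\not\equiv0$. After moving $a$, we have $\delta(a',0)\neq0$. So there are a small closed disc $D$ around $a_1$ and $\sigma>0$ with the following property. For all small $t>0$, the zeros of $F\partial_1F$ in $D\times\{|X'-a'|\leq\sigma\}$ form disjoint graphs of holomorphic functions of $X'$.

Consider a graph on which $F\neq0$. There $\partial_1F=0$, so $u$ restricts to a positive function of $X'$ whose gradient has norm at least $\kappa$. Following its gradient downwards from $a'$ shows that its value at $a'$ is at least $\kappa\sigma>\epsilon^{1-\theta}$. Hence $F(\cdot,a')$ has on $D$ no critical value of modulus in $(0,\epsilon]$.

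For small $t$ we have $|F(\cdot,a')|>\epsilon$ on $\partial D$. By the maximum principle and the Riemann--Hurwitz formula, each component of $\{|F(\cdot,a')|\leq\epsilon\}\subset D$ is a disc containing exactly one zero of $F(\cdot,a')$. This point is a simple zero of exactly one $f_i^*(\cdot,a')$. Since $\Pi$ fixes the boundary of the disc, $\tau_i$ is the number of zeros of $\cG(\cdot,a')$ inside. Rouch\'e's theorem gives $0\leq\tau_i\leq e_i$. All zeros of $\cG(\cdot,a')$ in $D$ lie in these discs, and counting them gives
$$\ord_PG=\sum_i\tau_i\ord_P\ini(f_i).$$
Every $i$ occurs for some $P$. So $\prod f_i^{\tau_i}$ divides $f$, and its initial form is $G$ up to a constant factor.
\end{proof}

\section{Examples}

\begin{ex}
Let $f=(x_3^2+x_1x_2)(x_3+x_1x_2)$ and $\xi=(1,1,2)$, as in \cite[Remark~1.2]{GHS}. Both factors define normal surfaces, so they generate $\fc$, and $\ini(\fc)=(X_1X_2,X_3)$. For $G=X_2(X_3+X_1X_2)$ and $H=X_1$, the ideal $(G,H)=(X_1,X_2X_3)$ does not contain $X_3$. Thus Theorem~\ref{t1} detects that this factorization on a loose edge does not lift.
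\end{ex}

\begin{ex}
Let $n=3$, $\xi=(1,1,1)$, and let $\bK$ be algebraically closed. The ring $R$ may have mixed characteristic. Suppose that $\ini(f)=GH$, where $G$, $H$ are general forms of degrees $a,b\geq1$. The compact faces of $\Delta(f)$ are the faces of a triangle, so no edge is loose. By Corollary~\ref{w1}, $f$ is reducible in $\widehat R$ exactly when each of the $ab$ lines $G=H=0$ is tangent to a branch of the singular locus.
\end{ex}

\begin{ex}
Let $f=y^2-x^4$, $\xi=(1,1)$ and $\operatorname{char}\bK\neq2$. The factorization $\ini(f)=Y\cdot Y$ lifts, although $\ini(\fc)=(Y,X^2)\not\subset(Y)$. So part (1) of Theorem~\ref{t1} needs coprime factors. Part (2) applies with $g_0=y-x^2$, $h_0=y+x^2$ and $\rho=1$.
\end{ex}

\begin{ex}\label{ex:sharp}
Over any field, and for $a\geq3$, consider
$$f=(y-x^a)(x-z^b)+y^a$$
in the following two cases:
\begin{enumerate}
\item $b=a$ and $\xi=(1,1,1)$. Here $d=2a$, and we take $G=Y$, $H=X$.
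\item $b=1$ and $\xi=(1,a,1+w)$ with $w\geq a^2$. Here $d=a+1$, the number $w$ is the one of Theorem~\ref{t2}, and we take $G=Y-X^a$, $H=X$.
\end{enumerate}
In both cases $\ini(f)=GH$ and $\bK[X,Y,Z]=(G,H)\oplus\bK[Z]$. Correcting the factors weight by weight, we obtain
$$f=gh+\gamma(z),\qquad\ini(g)=G,\quad\ini(h)=H,\quad\gamma\in\bK[\![z]\!].$$
The series $g$, $h$, $z$ form a system of coordinates. So $\gamma$ is the restriction of $f$ to the curve $\partial f/\partial x=\partial f/\partial y=0$. This curve is given by
$$x-z^b=-ay^{a-1},\qquad y-x^a=-a^2(xy)^{a-1}.$$
On it $x$ and $y$ have orders $b$ and $ab$ in $z$, and $\gamma=y^a(1+a^3x^{a-1}y^{a-2})$ has order $a^2b$. In particular $f=0$ is a surface with an isolated singularity. Hence $f$ is irreducible in $\bK[\![x,y,z]\!]$, and the factorization does not lift.

In the first case $f$ is congruent to a product of two nonunits modulo $\fm^{d^3/8}$. In the second case
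$$v(f-gh)=a^2(1+w)>v(f)+(d-1)^2w.$$
Over $\bC$, the Morse lemma with a parameter shows that the gradient inequality holds with $\theta=1-1/(a^2b)$. In both cases $v(f-gh)=\max_i\xi_i/(1-\theta)$. So the factorization lifts to every order smaller than the one in Theorem~\ref{t3}.
\end{ex}

\section{Relation with known results}

For $R=\bK[\![x,y]\!]$, every coprime factorization of a quasihomogeneous initial form lifts \cite[Lemma~A1]{ALM}. Rond and Schober \cite{RS} proved a version for Weierstrass polynomials in more variables whose Newton polyhedron has a loose edge ending on the distinguished axis. The closest earlier work is \cite{GHS}, which treats arbitrary loose edges over regular local rings. These are sufficient conditions, and they concern edges and coprime factors. Theorem~\ref{t1} gives a necessary and sufficient condition without these restrictions.

\medskip
Condition (a) of Theorem~\ref{t1} is modelled on the Hensel--Rychlik lemma, and it is used in that way in the ring $D$. Condition (b) makes the resulting local factorizations compatible. A related use of the conductor, for families of reduced curves, occurs in Teissier's work on simultaneous normalization \cite{Te}. The idea of joining divisorial valuations by a connectedness theorem, as in Lemma~\ref{Lem:chain}, appears in the proof of the Izumi--Rees theorem by H\"ubl and Swanson \cite{HS}.

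\medskip
The strong approximation theorem \cite{PP} implies that for each $f$ some finite order suffices for lifting. It was used to prove the following statement.

\begin{Tw}[{\cite[Theorem~3.1]{NNQ}}]
Let $(S,\mathfrak n)$ be an excellent factorial Henselian local ring and let $f\in\mathfrak n$ be irreducible. Then for some $N$ all elements of $f+\mathfrak n^N$ are irreducible.
\end{Tw}

That proof gives no value of $N$. Bounds in terms of the constants in Izumi's inequality \cite{Iz} follow from the work of Rond \cite{Ro}. Corollary~\ref{w3} and Example~\ref{ex:sharp} show that, for polynomials of degree at most $d$ in $n\geq3$ variables, the best $N$ has order of magnitude $d^3$, uniformly in $n$ and $\bK$. Comparing valuations through the intersection form on a resolution is standard in this subject, see \cite{Iz,BFJ}. Lemma~\ref{Lem:surface} combines it with the Hodge index theorem to obtain a bound in terms of degrees.

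Sasaki and Inaba \cite{SI} lift coprime factorizations in several variables by allowing denominators, and then look for products of factors in which the denominators cancel. Theorem~\ref{t2} bounds the order to which a lift without denominators has to be found.

\medskip
For isolated singularities, Theorem~\ref{t3} is close to the Kuiper--Kuo theorem \cite{Ku}, by which perturbations of sufficiently high order preserve the topological type. For non-isolated singularities the topological type is not finitely determined, but Theorem~\ref{t3} still applies. The estimate for the length of gradient trajectories used in its proof is due to \L ojasiewicz \cite{Lo}.

\begin{thebibliography}{99}

\bibitem{ALM} E. Artal Bartolo, I. Luengo, A. Melle-Hern\'andez, \emph{High-school algebra of the theory of dicritical divisors: atypical fibers for special pencils and polynomials}, J. Algebra Appl. 14 (2015), 1540009.

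\bibitem{BFJ} S. Boucksom, C. Favre, M. Jonsson, \emph{A refinement of Izumi's theorem}, in: Valuation Theory in Interaction, Eur. Math. Soc., 2014.

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2)}, North-Holland, 1968.

\bibitem{GHS} J. Gwo\'zdziewicz, B. Gryszka (Hejmej), B. Schober, \emph{Loose edges and factorization theorems}, Proc. Amer. Math. Soc. 149 (2021), 2265--2278. Numbering as in arXiv:1904.04194.

\bibitem{HS} R. H\"ubl, I. Swanson, \emph{Discrete valuations centered on local domains}, J. Pure Appl. Algebra 161 (2001), 145--166.

\bibitem{Iz} S. Izumi, \emph{A measure of integrity for local analytic algebras}, Publ. Res. Inst. Math. Sci. 21 (1985), 719--735.

\bibitem{Ku} T.-C. Kuo, \emph{On $C^0$-sufficiency of jets of potential functions}, Topology 8 (1969), 167--171.

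\bibitem{Li69} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.

\bibitem{Li78} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978), 151--207.

\bibitem{Lo} S. \L ojasiewicz, \emph{Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels}, in: Les \'Equations aux D\'eriv\'ees Partielles, CNRS, Paris, 1963, 87--89; \emph{Ensembles semi-analytiques}, IH\'ES, 1965.

\bibitem{Ma} E. Matlis, \emph{1-Dimensional Cohen--Macaulay Rings}, Lecture Notes in Math. 327, Springer, 1973.

\bibitem{NNQ} H. D. Nguyen, Hop D. Nguyen, P. H. Quy, \emph{On the perturbations of Noetherian local domains}, arXiv:2411.19011.

\bibitem{PP} G. Pfister, D. Popescu, \emph{Die strenge Approximationseigenschaft lokaler Ringe}, Invent. Math. 30 (1975), 145--174.

\bibitem{Ro} G. Rond, \emph{Lemme d'Artin--Rees, th\'eor\`eme d'Izumi et fonction de Artin}, J. Algebra 299 (2006), 245--275.

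\bibitem{RS} G. Rond, B. Schober, \emph{An irreducibility criterion for power series}, Proc. Amer. Math. Soc. 145 (2017), 4731--4739.

\bibitem{SI} T. Sasaki, D. Inaba, \emph{Hensel construction of $F(x,u_1,\dots,u_\ell)$, $\ell\geq2$, at a singular point and its applications}, ACM SIGSAM Bull. 34 (2000), 9--17.

\bibitem{Te} B. Teissier, \emph{R\'esolution simultan\'ee I}, in: S\'eminaire sur les Singularit\'es des Surfaces, Lecture Notes in Math. 777, Springer, 1980.

\end{thebibliography}

\end{document}
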